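\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\dl}{\delta}

\title[A pigeonhole proof of Cannon--Thurston surjectivity]{A pigeonhole proof that Cannon--Thurston maps of metric graph bundles are surjective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67}
\keywords{Hyperbolic metric space, Cannon--Thurston map, metric graph bundle}

\begin{document}

\begin{abstract}
Let $X$ be a hyperbolic metric graph bundle whose fibers are uniformly hyperbolic and have uniformly coarsely surjective barycenter maps. Halder proved that the Cannon--Thurston map from the boundary of a fiber to the boundary of $X$ is onto if the fibers have uniformly bounded valence, or if they are one-ended and proper. We give one short argument for both cases, based on the pigeonhole principle and the stability of quasigeodesics. It needs only that some fiber is quasiisometric to a proper space, which answers a question of Halder. An example shows that this last hypothesis cannot be omitted.
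\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{metric graph bundle} $\pi:X\to B$, in the sense of Mj and Sardar \cite{MS}, is a coarse analogue of a fibration. One says that it has \emph{controlled hyperbolic fibers} if the fibers are uniformly hyperbolic and every point of a fiber is uniformly close to the barycenter of an ideal triangle in that fiber. If moreover $X$ is hyperbolic, then the inclusion of a fiber extends continuously to the Gromov boundary $\pa_s$ \cite{MS}. So does the inclusion of $\pi^{-1}(A)$ for any quasiisometrically (qi) embedded subgraph $A$ of $B$ \cite{KS}. Such extensions are called \emph{Cannon--Thurston (CT) maps}. The first examples were the sphere-filling curves of Cannon and Thurston \cite{CT}, and Mitra constructed CT maps for hyperbolic group extensions and for trees of spaces \cite{Mit1,Mit2}.

For group extensions the CT map is onto, because an infinite normal subgroup has full limit set. A general bundle has no group action to exploit. Bowditch proved surjectivity for bundles of hyperbolic planes over a ray \cite[Theorem 2.6.1]{Bow}, and Lazarovich, Margolis and Mj asked about other one-ended fibers \cite[Question 3.15]{LMM}. Halder \cite[Theorem 6.1]{Hal} then proved surjectivity over any base, for fibers of uniformly bounded valence and for proper one-ended fibers.

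We give a short proof of Halder's theorem in a stronger form. Call a graph \emph{coarsely proper} if there is $s\ge0$ such that every bounded set of vertices is a finite union of sets of diameter at most $s$. A proper (that is, locally finite) graph has this property with $s=0$.

\begin{theorem}[see Theorem \ref{thm-main}]\label{thm-intro}
Let $\pi:X\to B$ be a metric graph bundle with controlled hyperbolic fibers and hyperbolic total space. Assume that some fiber is coarsely proper. Let $A$ be a qi embedded subgraph of $B$ and put $Y=\pi^{-1}(A)$. Then the CT map $\pa_sY\to\pa_sX$ is surjective.
\end{theorem}

\begin{cor}\label{cor-intro}
Let $\pi:X\to B$ be a metric graph bundle with $X$ hyperbolic, and let $A$ and $Y$ be as above. The CT map $\pa_sY\to\pa_sX$ is surjective in each of the following cases.
\begin{enumerate}
\item[(A)] The fibers are controlled hyperbolic and have uniformly bounded valence.
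\item[(B)] The fibers are controlled hyperbolic, one-ended and proper.
\item[(C)] The fibers are uniformly quasiisometric to a fixed nonelementary hyperbolic group.
\end{enumerate}
\end{cor}

This contains all of \cite[Theorem 6.1]{Hal}, where case (C) is proved under the additional valence or one-endedness hypothesis of (A) or (B). Theorem \ref{thm-intro} also gives a positive answer to \cite[Question 5.5]{Hal}, which asks whether proper fibers suffice. Without coarse properness the theorem is false (Example \ref{ex-tree}).

\smallskip
\noindent\textbf{Idea of the proof.}
Fix a fiber $F$ and a vertex $o\in F$. Color the distant vertices of $F$ according to where a geodesic from $o$ crosses a large sphere. Finitely many colors suffice, say $N$, and a geodesic of $F$ whose ends have the same color stays far from $o$. Now take a vertex $x$ of $X$ and pull the coloring back to the fiber containing $x$. That fiber branches everywhere, so by the pigeonhole principle one of its geodesics has ends of the same color and passes within a distance $R$ of $x$. The key point is that $R$ depends on $N$ but not on the fiber, so we may take $x$ much farther than $R$ from $o$. Moving this geodesic back to $F$, one fiber at a time, produces a quasigeodesic of $X$ that starts near $x$, ends in $F$ and stays far from $o$. Hence $F$ accumulates at every point of $\pa_sX$.

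\smallskip
\noindent\textbf{Relation to earlier work.}
The proof in \cite{Hal}, the only earlier one known to us, first reduces to bundles over a ray by \cite[Theorem 6.26]{KS}. It then describes the boundary in terms of qi sections and uses flaring to make sections diverge exponentially. Two separate arguments follow, each comparing exponential with doubly exponential growth. One measures lengths of paths and adapts Bowditch's method. The other counts vertices and needs a qi embedded trivalent tree in each fiber. None of these steps is used here. Our proof that a fiber has full limit set (Theorem \ref{thm-limit}) uses only textbook hyperbolic geometry. The existence of CT maps, which the statement presupposes, is quoted from \cite{MS,KS} and enters only in the last step.

Some ingredients are borrowed. The family of geodesics in Lemma \ref{lem-flow} is Mitra's ladder \cite{Mit1,Mit2}, and lifts inside ladders appear in \cite[Lemma 3.1]{MS}. The observation that a lift ending far from $o$ stays far from $o$ is also standard in this subject; compare \cite[Lemma 4.18]{Hal}. Sorting directions by their crossing points on a sphere is classical. Bhattacharyya, Halder, Lazarovich and Mj combine it with barycenters to show that CT maps are finite-to-one \cite[Proposition 2.4]{BHLM}. What we add is Lemma \ref{lem-pigeon} and its application to a coloring pulled back from one fixed fiber.

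\smallskip
\noindent\textbf{Organization.}
Section \ref{sec-prelim} fixes notation. Section \ref{sec-color} proves two lemmas on colorings, and Section \ref{sec-bundle} proves one on bundles. Section \ref{sec-main} combines them. Section \ref{sec-ex}, on which nothing else depends, contains the example and a remark on metric bundles.

\section{Preliminaries}\label{sec-prelim}

Graphs and subgraphs are connected and carry their own path metrics, with edges of length $1$. We work only with vertices: $x\in Z$ means that $x$ is a vertex of the graph $Z$, and $[x,y]$ is the vertex set of a geodesic from $x$ to $y$. The Gromov product is $(x,y)_p=\frac12\big(d(p,x)+d(p,y)-d(x,y)\big)$. In any graph,
\begin{gather}
(x,y)_p+(x,p)_y=d(p,y),\label{eq-sum}\\
d(p,x)-d(x,y)\le (x,y)_p\le d(p,[x,y]).\label{eq-easy}
\end{gather}
Let $\dl$ be a positive integer. We call $Z$ \emph{$\dl$-hyperbolic} if, for all vertices and all choices of geodesic,
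\begin{gather}
(x,z)_p\ge\min\{(x,y)_p,(y,z)_p\}-\dl,\label{eq-hyp}\\
d(p,[x,y])\le (x,y)_p+\dl.\label{eq-dist}
\end{gather}
Up to a uniform change of $\dl$, this is the usual slim triangles condition \cite[III.H.1]{BH}.

A \emph{$k$-quasigeodesic} is a sequence $(z_i)$, indexed by an interval of integers, with $|i-j|/k-k\le d(z_i,z_j)\le k|i-j|+k$ for all $i,j$.

\begin{lemma}[Stability of quasigeodesics, {\cite[Theorem III.H.1.7]{BH}}]\label{lem-morse}
There is $H=H(\dl,k)$ such that, in a $\dl$-hyperbolic graph, a finite $k$-quasigeodesic is within Hausdorff distance $H$ of every geodesic with the same endpoints.
\end{lemma}

\subsection{The Gromov boundary and CT maps}
Let $Z$ be a hyperbolic graph, not necessarily proper, and let $o\in Z$. A sequence $(x_n)$ \emph{converges at infinity} if $(x_m,x_n)_o\to\infty$ as $m,n\to\infty$. Two such sequences are equivalent if $(x_m,y_n)_o\to\infty$. The set of classes is the \emph{Gromov boundary} $\pa_sZ$, and we write $x_n\to\xi$ if $(x_n)$ represents $\xi$. By \eqref{eq-hyp},
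\begin{equation}\label{eq-conv}
x_n\to\xi\ \text{ and }\ (x_n,y_n)_o\to\infty\quad\Longrightarrow\quad y_n\to\xi .
\end{equation}
A \emph{CT map} for a hyperbolic subgraph $Z'\subseteq Z$ is a continuous map $\pa i:\pa_sZ'\to\pa_sZ$ such that $z_n\to\zeta$ in $Z'$ implies $z_n\to\pa i(\zeta)$ in $Z$.

\subsection{Barycenters}
An \emph{ideal triangle} in a $\dl$-hyperbolic graph consists of three distinct boundary points, joined in pairs by $k_0$-quasigeodesic lines. A \emph{barycenter} is a vertex within distance $D_0$ of all three lines. Here $k_0$ and $D_0$ depend only on $\dl$, and in a proper graph the lines can be taken geodesic \cite[Lemmas 2.4 and 2.7]{MS}. The barycenter map is \emph{$L$-coarsely surjective} if every vertex is within $L$ of a barycenter. We need only the following consequence.

\begin{defn}
Let $C$ be a positive integer. A graph $Z$ is \emph{$C$-branching} if, for every $p\in Z$ and every bounded set $S\subseteq Z$, there are vertices $u_1,u_2,u_3\notin S$ with $(u_i,u_j)_p\le C$ for all $i\ne j$.
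\end{defn}

\begin{lemma}\label{lem-branch}
A $\dl$-hyperbolic graph with $L$-coarsely surjective barycenter map is $C$-branching for some $C=C(\dl,L)$.
\end{lemma}

\begin{proof}
Given $p$, take an ideal triangle whose sides pass within $L+D_0$ of $p$. Choose sequences $u_i^n\to\xi_i$ converging to its three ideal vertices. For $i\ne j$, let $a_n\to\xi_i$ and $a_n'\to\xi_j$ run out the two ends of the side joining $\xi_i$ to $\xi_j$. By Lemma \ref{lem-morse} and \eqref{eq-easy}, we have $(a_n,a_n')_p\le C_0:=L+D_0+H(\dl,k_0)$ for large $n$. Both $(a_n,u_i^n)_p$ and $(u_j^n,a_n')_p$ tend to infinity, so two applications of \eqref{eq-hyp} give $(u_i^n,u_j^n)_p\le C_0+2\dl$ for large $n$. Finally, each sequence $(u_i^n)_n$ eventually leaves any bounded set.
\end{proof}

\section{Colorings of graphs}\label{sec-color}

The first lemma finds a coloring for which geodesics with ends of the same color avoid a given ball. The second shows that, for any coloring of a branching graph, such geodesics come near every vertex.

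\begin{lemma}\label{lem-color}
Let $Z$ be a coarsely proper hyperbolic graph and let $o\in Z$.
\begin{enumerate}
\item For every $t\ge0$, the vertices outside some bounded set can be colored with finitely many colors so that $d(o,[y,y'])\ge(y,y')_o\ge t$ whenever $y$ and $y'$ have the same color.
\item Every sequence $(y_n)$ with $d(o,y_n)\to\infty$ has a subsequence that converges at infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s$ be the constant of coarse properness and let $r\ge t+s$ be an integer. Partition the sphere of radius $r$ about $o$ into finitely many sets of diameter at most $s$. For each $y$ with $d(o,y)\ge r$, choose a geodesic $[o,y]$ and color $y$ by the set that this geodesic meets. If $y$ and $y'$ have the same color, then $d(y,y')\le d(o,y)+d(o,y')-2r+s$, so $(y,y')_o\ge t$. The other inequality is \eqref{eq-easy}.

(2) For $t=1,2,\dots$ in turn, pass to a subsequence of a single color. Then take the diagonal subsequence.
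\end{proof}

\begin{lemma}\label{lem-pigeon}
Given $\dl$, $C$ and $N$, there is $R=R(\dl,C,N)$ with the following property. Let $Z$ be a $\dl$-hyperbolic, $C$-branching graph whose vertices outside some bounded set are colored with $N$ colors. Then for every $x\in Z$ there are vertices $u,v$ of the same color with $d(x,[u,v])\le R$.
\end{lemma}

Note that $R$ does not depend on the size of the uncolored set.

\begin{proof}
Put $E=2C+3\dl+1$. Since $Z$ is unbounded, there is a geodesic of length $N^3E$ starting at $x$. Mark $N^3+1$ vertices on it, spaced $E$ apart. For each marked vertex, choose an ordered triple of colored vertices whose pairwise Gromov products at that vertex are at most $C$. There are only $N^3$ ordered triples of colors. So there are distinct marked vertices $p$ and $q$, with triples $(u_1,u_2,u_3)$ and $(v_1,v_2,v_3)$, such that $u_i$ and $v_i$ have the same color for each $i$.

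By \eqref{eq-hyp}, at most one index $i$ satisfies $(u_i,q)_p>C+\dl$, and at most one satisfies $(v_i,p)_q>C+\dl$. Choose an index $i$ that satisfies neither, and put $u=u_i$ and $v=v_i$. By \eqref{eq-sum},
\[
(v,q)_p=d(p,q)-(v,p)_q\ge E-C-\dl>C+2\dl .
\]
On the other hand, \eqref{eq-hyp} gives
\[
\min\{(u,v)_p,(v,q)_p\}\le (u,q)_p+\dl\le C+2\dl .
\]
Hence $(u,v)_p\le C+2\dl$, and $d(p,[u,v])\le C+3\dl$ by \eqref{eq-dist}. Take $R=N^3E+C+3\dl$.
\end{proof}

\section{Metric graph bundles}\label{sec-bundle}

\begin{defn}[{\cite[Definition 1.5]{MS}}]\label{def-bundle}
Let $f:\mathbb N\to\mathbb N$. An \emph{$f$-metric graph bundle} is a surjective simplicial map of graphs $\pi:X\to B$ with two properties.
\begin{enumerate}
\item Each \emph{fiber} $F_c=\pi^{-1}(c)$, $c\in B$, is a connected subgraph. If $x,y\in F_c$ and $d(x,y)\le n$, then $d_c(x,y)\le f(n)$. Here $d$ is the metric of $X$ and $d_c$ is that of $F_c$.
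\item If $c$ and $c'$ are adjacent, then every vertex of $F_c$ has a neighbor in $F_{c'}$.
\end{enumerate}
The bundle has \emph{controlled hyperbolic fibers} if, for some $\dl$ and $L$, every fiber is $\dl$-hyperbolic and has $L$-coarsely surjective barycenter map.
\end{defn}

Note that $\pi$ is $1$-Lipschitz and that $d\le d_c$ on $F_c$. From now on, Gromov products are taken in $X$. The next theorem is what gives meaning to Theorem \ref{thm-intro}.

\begin{theorem}\label{thm-exist}
Let $\pi:X\to B$ be a metric graph bundle with controlled hyperbolic fibers, and let $X$ be hyperbolic. (Then $B$ is hyperbolic, as it qi embeds in $X$ by \cite[Proposition 2.10]{MS}.)
\begin{enumerate}
\item \textup{(\cite[Theorem 5.3]{MS})} The inclusion of each fiber in $X$ has a CT map.
\item \textup{(\cite[Remark 4.4]{MS}, \cite[Theorem 5.2]{KS})} If $A$ is a qi embedded subgraph of $B$, then $Y=\pi^{-1}(A)$ is hyperbolic and the inclusion $Y\to X$ has a CT map.
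\end{enumerate}
\end{theorem}

\subsection{Flowing to a fixed fiber}
For adjacent $c,c'\in B$, choose a map $\phi_{cc'}:F_c\to F_{c'}$ that sends each vertex to one of its neighbors. By Definition \ref{def-bundle}(1), this map is $f(3)$-Lipschitz, and $\phi_{c'c}\circ\phi_{cc'}$ moves each vertex at most $f(2)$ in $F_c$. So $\phi_{cc'}$ is a quasiisometry, and it sends geodesics to $k$-quasigeodesics for some $k=k(f)$ (compare \cite[Proposition 1.7]{MS}).

Fix $b\in B$, put $F=F_b$, and fix $o\in F$. For each $c\in B$, choose a geodesic $b=b_0,b_1,\dots,b_m=c$ in $B$ and let
\[
\Phi_c=\phi_{b_1b_0}\circ\dots\circ\phi_{b_mb_{m-1}}:F_c\to F .
\]
This is a quasiisometry. Its constants depend on $c$, but we shall never need to estimate them.

\begin{lemma}\label{lem-flow}
Suppose that $X$ and all fibers are $\dl$-hyperbolic. There is a positive integer $K=K(\dl,f)$ with the following property. Let $c\in B$, and let $w$ lie on a geodesic of $F_c$ from $u$ to $v$. Then there is a vertex $y$ on a geodesic of $F$ from $\Phi_c(u)$ to $\Phi_c(v)$ such that
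\[
(w,y)_o\ge d(o,y)/K-K .
\]
\end{lemma}

\begin{proof}
Let $\gamma_m$ be the given geodesic. For $i=m,\dots,1$, let $\gamma_{i-1}$ be a geodesic of $F_{b_{i-1}}$ with the same endpoints as the $k$-quasigeodesic $\phi_{b_ib_{i-1}}(\gamma_i)$. Thus $\gamma_0$ joins $\Phi_c(u)$ to $\Phi_c(v)$. By Lemma \ref{lem-morse}, every vertex of $\gamma_i$ is within $\lambda=H(\dl,k)+1$ of $\gamma_{i-1}$ in $X$. Starting from $w_m=w$, we can therefore choose $w_i\in\gamma_i$ with $d(w_i,w_{i-1})\le\lambda$. Put $y=w_0$.

Since $\pi$ is $1$-Lipschitz and $\pi(w_i)=b_i$, we have
\begin{equation}\label{eq-lift}
|i-j|\le d(w_i,w_j)\le\lambda|i-j|\qquad\text{and}\qquad i\le d(o,w_i).
\end{equation}
So $(w_i)$ is a $\lambda$-quasigeodesic of $X$, and for every $i$,
\[
d(o,y)\le d(o,w_i)+\lambda i\le(1+\lambda)\,d(o,w_i).
\]
Lemma \ref{lem-morse} and \eqref{eq-dist}, applied in $X$, now give
\[
(w,y)_o\ge d(o,[w,y])-\dl\ge\frac{d(o,y)}{1+\lambda}-H(\dl,\lambda)-\dl .\qedhere
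\]
\end{proof}

\section{Main theorem}\label{sec-main}

\begin{theorem}\label{thm-limit}
Let $\pi:X\to B$ be an $f$-metric graph bundle with controlled hyperbolic fibers, and let $X$ be hyperbolic. If the fiber $F=F_b$ is coarsely proper, then every $\xi\in\pa_sX$ is the limit in $X$ of a sequence of vertices of $F$.
\end{theorem}

\begin{proof}
Choose $\dl$ and $C$ so that $X$ is $\dl$-hyperbolic and every fiber is $\dl$-hyperbolic and $C$-branching (Lemma \ref{lem-branch}). Let $o$, $\Phi_c$ and $K$ be as in Section \ref{sec-bundle}, and let $x_n\to\xi$. By \eqref{eq-conv}, it suffices to find, for each positive integer $M$, an index $n\ge M$ and a vertex $y\in F$ with $(x_n,y)_o\ge M-\dl$.

Apply Lemma \ref{lem-color}(1) to $F$ with $t=f(K(M+K))+1$. It gives a bounded set $S\subseteq F$ and a coloring of $F\setminus S$ with $N$ colors, say. By the choice of $t$ and Definition \ref{def-bundle}(1),
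\begin{equation}\label{eq-far}
d(o,y)>K(M+K)
\end{equation}
for every $y$ on a geodesic of $F$ whose ends have the same color.

Let $R=R(\dl,C,N)$ be given by Lemma \ref{lem-pigeon}. Choose $n\ge M$ with $d(o,x_n)\ge M+R$, and put $c=\pi(x_n)$. The set $\Phi_c^{-1}(S)$ is bounded in $F_c$, because $\Phi_c$ is a quasiisometry. Give every other vertex of $F_c$ the color of its image under $\Phi_c$. By Lemma \ref{lem-pigeon}, there are $u,v\in F_c$ of the same color, and a vertex $w$ on a geodesic of $F_c$ between them, with $d(x_n,w)\le d_c(x_n,w)\le R$. Then $(x_n,w)_o\ge M$ by \eqref{eq-easy}.

Let $y\in F$ be the vertex given by Lemma \ref{lem-flow}. As $\Phi_c(u)$ and $\Phi_c(v)$ have the same color, $y$ satisfies \eqref{eq-far}, and so $(w,y)_o\ge M$. Now \eqref{eq-hyp} gives $(x_n,y)_o\ge M-\dl$.
\end{proof}

Coarse properness is invariant under quasiisometry. Indeed, a quasiisometry sends bounded sets to bounded sets, and the preimages of sets of diameter at most $s$ have uniformly bounded diameter. The fibers of a bundle are quasiisometric to one another, so if one is coarsely proper then all are.

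\begin{theorem}\label{thm-main}
Let $\pi:X\to B$ be a metric graph bundle with controlled hyperbolic fibers, one of which is coarsely proper, and let $X$ be hyperbolic. Let $A$ be a qi embedded subgraph of $B$ and put $Y=\pi^{-1}(A)$. Then the CT map $\pa i_{Y,X}:\pa_sY\to\pa_sX$ is surjective.
\end{theorem}

\begin{proof}
Choose $b\in A$ and put $F=F_b$, a coarsely proper graph. The restriction $Y\to A$ is a metric graph bundle with controlled hyperbolic fibers, and $Y$ is hyperbolic by Theorem \ref{thm-exist}(2). So Theorem \ref{thm-exist}(1) provides a CT map $\pa i_{F,Y}$.

Let $\xi\in\pa_sX$. By Theorem \ref{thm-limit}, there are $y_n\in F$ with $y_n\to\xi$ in $X$. In particular $d_b(o,y_n)\ge d(o,y_n)\to\infty$. By Lemma \ref{lem-color}(2), we may pass to a subsequence that converges in $F$ to some $\zeta\in\pa_sF$. Then $y_n\to\eta:=\pa i_{F,Y}(\zeta)$ in $Y$, and hence $y_n\to\pa i_{Y,X}(\eta)$ in $X$. Thus $\xi=\pa i_{Y,X}(\eta)$.
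\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-intro}]
In cases (A) and (B) the fibers are locally finite, so Theorem \ref{thm-main} applies. In case (C), let $\Gamma$ be a Cayley graph of the group. It is locally finite and hyperbolic, and it contains an ideal triangle. By translating this triangle we see that every vertex of $\Gamma$ is a barycenter. The fibers are uniformly quasiisometric to $\Gamma$, so they are coarsely proper and uniformly hyperbolic. Their barycenter maps are uniformly coarsely surjective, because a quasiisometry sends the barycenter of an ideal triangle uniformly close to the barycenter of the image triangle \cite[Lemmas 2.7 and 2.8]{MS}. So Theorem \ref{thm-main} applies again.
\end{proof}

\section{An example and a remark}\label{sec-ex}

The hypothesis on barycenters cannot be dropped from Theorem \ref{thm-main}; see \cite[Example 3.14]{LMM}. Neither can coarse properness.

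\begin{example}\label{ex-tree}
Let $T$ be the rooted tree in which every vertex has countably infinitely many children. Collapse each edge that joins a vertex of even depth to one of its children. The quotient is again isomorphic to $T$, so we obtain a simplicial surjection $q:T\to T$ fixing the root. A geodesic of $T$ consists of at most two monotone pieces, and along each piece collapsed and surviving edges alternate. Hence
\begin{equation}\label{eq-double}
|d_T(u,v)-2d_T(qu,qv)|\le2 .
\end{equation}
Form $X$ from the trees $F_n=T\times\{n\}$, $n\ge0$, by joining each $(v,n+1)$ to $(qv,n)$.

The projection $X\to[0,\infty)$ is a metric graph bundle. Condition (2) of Definition \ref{def-bundle} holds because $q$ is onto. For condition (1), a path of length at most $\ell$ from $(u,n)$ to $(v,n)$ stays at levels at least $m=\max\{n-\ell,0\}$. Projecting it to $F_m$ by powers of $q$ gives $d_T(q^{n-m}u,q^{n-m}v)\le\ell$. Then \eqref{eq-double} gives $d_T(u,v)\le2^\ell(\ell+2)$. The fibers are trees in which every vertex is a barycenter, so they are controlled.

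By \cite[Theorem 4.3]{MS}, a bundle with hyperbolic base and controlled hyperbolic fibers has hyperbolic total space if it \emph{flares}. This means that for each $k$ there are $\mu>1$, $n_k$ and $M_k$ as follows. If two $k$-quasigeodesic lifts of a base geodesic of length $2n_k$ are at fiber distance $D\ge M_k$ over its midpoint, then they are at fiber distance at least $\mu D$ over one of its ends. In our bundle, let $D_n$ be the distance in $F_n$ between two such lifts. By \eqref{eq-double} and condition (1), we have $D_{n+1}\ge2D_n-C_k$ for a constant $C_k$ depending only on $k$. So the bundle flares with $n_k=1$ and $\mu=3/2$, and $X$ is hyperbolic.

The roots $o_n\in F_n$ form a geodesic ray of $X$. The map $(v,n)\mapsto(q^nv,n)$ is $1$-Lipschitz from $X$ to $T\times[0,\infty)$ with the sum metric. So $d(y,o_n)\ge d(y,o_0)+n$, that is, $(y,o_n)_{o_0}=0$, for all $y\in F_0$ and all $n$. Therefore the endpoint of this ray is not in the image of the CT map $\pa_sF_0\to\pa_sX$.
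\end{example}

\begin{remark}
The proof also applies to metric bundles \cite[Definition 1.2]{MS}, which are treated in the appendix of \cite{Hal}. Sections \ref{sec-prelim} and \ref{sec-color} hold for geodesic metric spaces, with points in place of vertices. In Section \ref{sec-bundle}, divide the geodesic from $b$ to $c$ into steps of length $1$, the last possibly shorter. For the maps $\phi$, use those of \cite[Proposition 1.4]{MS}, which are uniform quasiisometries and move points a bounded distance. The two lower bounds in \eqref{eq-lift} become $|i-j|-1$ and $i-1$, and this changes only the value of $K$. Section \ref{sec-main} is unchanged, since the results quoted in Theorem \ref{thm-exist} cover metric bundles as well.
\end{remark}

\end{document}
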